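# Robust Efficiency on Networks without Hubs

Claude

*Autonomous unpublished manuscript*

## Abstract

A principal wants to give a good to the agent who values it most. She cannot use money, the good has positive externalities, and each agent knows only his own valuation and those of his neighbors. Makihara (2026) showed that if some agent is linked to everyone, iterated elimination of weakly dominated messages can force the efficient allocation, whatever the agents believe. We show that no such hub is needed. Exact efficiency is attainable if and only if no agent is isolated, even when the network is disconnected. On every finite set of valuation profiles, a finite mechanism suffices. One finite mechanism works for all valuations if and only if the network has diameter at most two. On all other networks, finite mechanisms need a number of elimination rounds that grows without bound as the domain grows. This lower bound follows from a necessary condition for implementation that holds in every finite environment.

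## 1 Introduction

Those who allocate aid, grants or promotions often know less about the candidates than the candidates know about one another. This knowledge is usually local. A villager can compare himself with a few other households, and an employee with a few colleagues. In a large community, nobody can compare everyone.

Makihara (2026) asks which networks of local knowledge let a principal select the best recipient without transfers and without assumptions on beliefs. His answers require *hubs*, that is, agents linked to all others. Under belief-free rationalizability, an efficient direct mechanism exists exactly when there are two hubs. Under *weak robustness*, where weakly dominated messages are removed in every round, one hub is sufficient. He gives no necessary condition for weak robustness. He also shows that making efficiency merely one ex post equilibrium outcome requires only that no agent be isolated. Almost all networks of practical interest lie between these conditions.

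We close the gap for weak robustness, and it closes at the permissive end. If every agent has a neighbor, then on any finite set of valuation profiles there is a finite mechanism in which every surviving message profile gives the entire good to the highest agent (Theorem 1). An isolated agent makes this impossible. The same condition is necessary and sufficient on the continuum of valuations when infinite mechanisms are allowed (Theorem 2). Thus eliminating every inefficient outcome, for all beliefs, demands no more of the network than supporting a single efficient equilibrium. Disjoint pairs of acquaintances are enough.

The difficulty is that agents sometimes agree completely. If one valuation is far above the rest, everyone's favorite outcome is that this agent gets the whole good. Nobody who hopes for that outcome can be rewarded for exposing a lie, since nothing better exists. An agent who cannot see the other side of the network may hold such a hope even when it is mistaken. Our mechanism removes these mistaken hopes gradually, starting from the extreme valuations.

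Some gradual argument is unavoidable. A finite mechanism can use a number of rounds independent of the domain exactly when any two agents are linked or share a neighbor (Theorem 3). We derive the lower bound from a general obstruction that applies to arbitrary outcomes, preferences and information partitions (Theorem 4).

### Related literature and contribution

The model and the solution concept are from Makihara (2026). Other work on eliciting information from peers includes Bloch and Olckers (2022), Niemeyer and Preusser (2024), and Bloch, Dutta and Dziubiński (2025). Those papers study incentive compatibility, whereas our problem is to eliminate all unwanted play.

Abreu and Matsushima (1994) obtain exact implementation by iterated weak dominance under complete information, using small fines. For belief-free environments, Bergemann and Morris (2009) show that strong interdependence can prevent even approximate implementation in rationalizable strategies. Müller (2016) restores approximate implementation in generic private consumption environments through forward induction. Chung and Ely (2019) give conditions under which generalized Vickrey auctions are dominance solvable. Our result is exact, uses no transfers, and permits externalities of any strength in $(0,1)$.

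Several ingredients have precedents. Our appeals adapt Makihara's two-agent device and the challenge stages of Moore and Repullo (1988). Our audits generate, within the mechanism, a tie-breaking taste for honesty of the kind assumed by Dutta and Sen (2012). Theorem 2 uses choices with no optimum, a technique whose power and weaknesses were exposed by Jackson (1992). The proof of Theorem 4 borrows the idea of retracting a finite structure to a core, as used by Larose, Loten and Tardif (2007) for constraint satisfaction.

### Outline

Section 2 gives the model. Sections 3 and 4 treat finite domains and the continuum. Section 5 studies the number of rounds. Section 6 discusses the limits of the results, and Section 7 concludes. Proofs are in the appendix.

## 2 Model

The agents are $N=\{1,\dots,n\}$, with $n\ge2$. An allocation is an element of $X=\{x\in\mathbb R_+^N:\sum_jx_j\le1\}$, so part of the good may be burned. We write $e_j$ for the allocation giving everything to $j$, and $\mathbf 1$ for the vector of ones. Agent $i$ has utility
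$$u_i(x;v)=v_ix_i+\alpha_i\sum_{j\ne i}v_jx_j ,$$
where $\alpha_i\in(0,1)$. Let $\underline\alpha=\min_i\alpha_i$.

The *full domain* $\Omega^*$ consists of the profiles $v\in[0,1]^N$ with distinct coordinates. A *domain* is any nonempty $\Omega\subseteq\Omega^*$; it need not be a product. The highest agent at $v$ is $i^*=i^*(v)$, and $e_{i^*}$ is the *efficient* allocation.

An undirected network describes who knows what. Let $N_i$ consist of $i$ and his neighbors. His type is $\theta_i(v)=(v_j)_{j\in N_i}$, and he is *isolated* if $N_i=\{i\}$. The network, the domain and the $\alpha_i$ are commonly known.

### Mechanisms and beliefs

A mechanism consists of nonempty separable metric message spaces $M_i$ and a Borel map $g:\prod_iM_i\to X$. It is *finite* if every $M_i$ is finite. Unlike Makihara, we allow indirect mechanisms.

Put $T_i^0(\theta_i)=M_i$ and $T^r(v)=\prod_iT_i^r(\theta_i(v))$. After $r$ rounds, type $\theta_i$ faces the *contingencies*
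$$F_i^r(\theta_i)=\{(m_{-i},v):v\in\Omega,\ \theta_i(v)=\theta_i,\ m_{-i}\in T_{-i}^r(v)\}.$$
The set $T_i^{r+1}(\theta_i)$ contains those messages in $T_i^r(\theta_i)$ that maximize expected utility over $M_i$ under some full-support Borel probability on $F_i^r(\theta_i)$. Let $T(v)=\bigcap_rT^r(v)$.

**Definition 1.** A mechanism is *weakly robustly efficient* on $\Omega$ if, for every $v\in\Omega$, the set $T(v)$ is nonempty and $g(m)=e_{i^*(v)}$ for all $m\in T(v)$. It is *efficient after $r$ rounds* if the same holds for $T^r(v)$. It *terminates* if $T^{r+1}=T^r$ for some $r$.

This is Makihara's notion with two conventions added. An eliminated message stays eliminated, in line with his description of the procedure as iterated weak dominance. We also require some message to survive.

We use two standard facts about elimination.

**Lemma 1.** *Consider a finite mechanism, a type $\theta_i$, and $r\ge0$.*

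*(a) If some $m_i'\in M_i$ does at least as well as $m_i$ at every point of $F_i^r(\theta_i)$, and strictly better at one, then $m_i\notin T_i^{r+1}(\theta_i)$.*

*(b) If some message in $M_i$ is a best response at every point of a set $E\subseteq F_i^r(\theta_i)$, then so is some message in $T_i^{r+1}(\theta_i)$. In particular, $T(v)$ is never empty.*

## 3 Networks without isolated agents

**Theorem 1.** *Fix the network and $(\alpha_i)_{i\in N}$. Every finite domain admits a finite weakly robustly efficient mechanism if and only if no agent is isolated.*

For $n=2$, sufficiency is Lemma 1 of Makihara (2026). For $n\ge3$, we build a tournament in which agents weakly gain by correcting their errors in a suitable order. We then add audits that make these gains strict. Let $V$ be the set of numbers that occur as valuations in $\Omega$.

**The tournament.** For each nonempty set $S$ of candidates we define a binary tree $\Gamma(S)$ whose leaves are allocations. Each internal node asks, for some pair $(k,l)$, whether $v_k>v_l$. It has one or two *respondents*.

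1. If $S=\{j\}$, the tree is the leaf $e_j$.

2. If $S$ contains linked agents, fix a linked pair $k,l\in S$. The root is a *concession* node with respondent $l$.
   - Yes leads to $\Gamma(S\setminus\{l\})$.
   - No leads to a copy of $\Gamma(S\setminus\{k\})$ in which every leaf $e_l$ is replaced by an *appeal* node. That node puts the same question to $k$. Yes gives $\alpha_ke_k$, and no gives $e_l$.

3. Otherwise, fix distinct $k,l\in S$. Yes at the root leads to $\Gamma(S\setminus\{l\})$, and no leads to $\Gamma(S\setminus\{k\})$.
   - If $k$ and $l$ have a common neighbor, one such neighbor is the respondent.
   - If not, the node is a *duel*. A neighbor $a$ of $k$ and a neighbor $b$ of $l$ each bid a number in $V$. The answer is yes exactly when $a$ bids strictly more than $b$.

A sole respondent always knows the correct answer. In case 3, no two members of $S$ are linked, so the respondents lie outside $S$.

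**Example 1 (Two pairs).** Let the only links be $\{1,2\}$ and $\{3,4\}$. Agent 2 may concede to agent 1, and agent 4 may concede to agent 3. One candidate remains from each pair, and their partners bid on their behalf. If agent 2 wins, agent 1 may appeal and take the share $\alpha_1$, with the rest burned. He gains by doing so exactly when $v_1>v_2$. Agent 3 has the same right against agent 4.

A *task* is a pair $(q,D)$, where $q$ is an internal node and $D\subseteq\{\text{yes},\text{no}\}$. A concession node has two tasks, one for each singleton $D$. Every other internal node has one task, with $D=\{\text{yes},\text{no}\}$. A vector of answers, one for each node, *fails* $(q,D)$ at $v$ if the correct answer at $q$ lies in $D$ and the given answer is wrong. Otherwise it *passes*.

**Lemma 2.** *Correct answers in $\Gamma(S)$ give the entire good to the highest agent in $S$. Moreover, the tasks can be ordered, independently of $v$, so that the following holds. If $(q,D)$ is the first task that an answer vector fails at $v$, then reversing the answer at $q$ weakly benefits every respondent of $q$ at $v$.*

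The benefit can be zero, for instance when $q$ is not reached. We therefore give each node $q$, with pair $(k,l)$, two *audit allocations*:
$$z_q(\text{yes})=\tfrac12\chi_ke_k+\tfrac1{2n}\mathbf 1,\qquad z_q(\text{no})=\tfrac12\chi_le_l+\tfrac1{2n}\mathbf 1 .$$
Here $\chi_j=\alpha_j$ if $j$ is a respondent of $q$, and $\chi_j=1$ otherwise. Every agent's utility from either allocation lies in $(0,v_{i^*}]$. Every respondent $i$ strictly prefers the correct answer, because
$$u_i(z_q(\text{yes});v)-u_i(z_q(\text{no});v)=\tfrac12\alpha_i(v_k-v_l).\tag{1}$$

Random audits would destroy exact efficiency. Instead, agents trigger audits through messages that survive long enough to matter and are then eliminated.

**The audited tournament mechanism.** Let $p=|V|$ if $\Gamma(N)$ contains a duel, and $p=0$ otherwise. Set
$$H=1+n2^n(p+1),\qquad \varepsilon=\underline\alpha/2 .$$
For each internal node $q$ of $\Gamma(N)$, appoint two distinct *clerks* who are not respondents of $q$. This is possible because $n\ge3$, and at a duel the two candidates can serve. There are *flags* $(q,1),\dots,(q,H)$. The first clerk owns the odd ones and the second clerk owns the even ones. Since the tree has at least two internal nodes, we can arrange that no agent is the first clerk of all of them.

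Messages are sent simultaneously. Each agent gives a response, either an answer or a bid, at every node where he is a respondent. He also raises at most one of his flags. The allocation is as follows.

1. If no flag is raised, it is the leaf of $\Gamma(N)$ selected by the answers.
2. If the only flag raised is $(q,1)$, it is $\varepsilon z_q(\text{answer at }q)$.
3. If the flags raised are exactly $(q,h-1)$ and $(q,h)$, it is $\frac{\varepsilon}{h}z_q(\text{answer at }q)$.
4. Otherwise the good is burned.

In cases 2 and 3 we say that $q$ is *audited*.

**Proposition 1.** *Let $n\ge3$ and suppose that no agent is isolated. If $\Omega$ is finite, or if the network has diameter at most two, then the audited tournament mechanism is finite and is efficient after $H$ rounds. It is therefore weakly robustly efficient.*

Each clerk wants to undercut the other, so the flags disappear one level per round. While they last, respondents cannot rule out an audit, and the tasks are passed one after another. The last flags disappear once the tournament is known to be efficient.

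Duels need a further argument, since neither bidder knows the correct answer. Truthful bids may even be eliminated. We show that some pair of bidding rules that always gives the correct answer survives. Bids that fail against those rules are then removed, starting from the two ends of $V$.

**Remark 1.** The proof never uses an agent's ignorance. A mechanism built for one network remains efficient on every network that contains it. The principal therefore needs to identify only one neighbor of each agent.

## 4 The full domain

**Theorem 2.** *The full domain $\Omega^*$ admits a terminating weakly robustly efficient mechanism if and only if no agent is isolated.*

Proposition 1 covers networks with a hub. For the remaining networks we use a mechanism in which agents report their types. The first round removes every report other than the true type multiplied by some $\lambda\ge1$. The second round uses the neighbors' reports to remove $\lambda>1$.

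This mechanism leaves a liar without a best response, so it is open to the criticism of Jackson (1992). The finite mechanisms of Section 3 are not. The next section determines when an infinite mechanism can be avoided.

## 5 Diameter and depth of reasoning

**Theorem 3.** *The following are equivalent.*

*(i) The network has diameter at most two.*

*(ii) The full domain admits a finite weakly robustly efficient mechanism.*

*(iii) There is a number $R$ such that every finite domain admits a finite mechanism that is efficient after $R$ rounds.*

The obstruction behind (iii) does not depend on our utility function. Take any finite state space $\Omega$, any type functions $\theta_i$, any outcome set and any utility functions. Define elimination as before. Lemma 1 holds with the same proof.

For an outcome $x$, let $\Omega_x$ be the set of states at which $x$ is the unique best outcome of every agent. Fix distinct outcomes $x$ and $y$, and put $P^0=\Omega$. Let $P^{r+1}$ be the set of states at which every agent considers possible both a state in $P^r\cap\Omega_x$ and a state in $P^r\cap\Omega_y$. At a state in $P^r$, there are $r$ levels of mutual doubt about which outcome is unanimously best.

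**Theorem 4.** *Let a finite mechanism have both $x$ and $y$ in its range. At every $\omega\in P^r$, the set $g(T^r(\omega))$ is neither $\{x\}$ nor $\{y\}$.*

Each round can thus remove at most one level of doubt, however the mechanism is designed.

**Example 2 (A ladder).** Suppose that $k$ and $l$ are neither linked nor have a common neighbor. Let $r\ge1$, and choose $0<w_1<\dots<w_{2r+2}\le1$ with $w_s<\underline\alpha w_{s+1}$. Fix all other valuations below $w_1$. For $s=1,\dots,2r+1$, let $v^s$ assign $w_s$ and $w_{s+1}$ to $k$ and $l$, with $k$ receiving the one of odd index.

The efficient allocation alternates between $e_l$ and $e_k$ along the ladder, and it is always everyone's unique best outcome. For an interior $s$, one of $v^{s-1},v^{s+1}$ differs from $v^s$ only in $v_k$, and the other only in $v_l$. Nobody observes both valuations. So every agent confuses $v^s$ with one of its two neighbors on the ladder.

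By induction, $v^s\in P^t$ whenever $t<s\le2r+1-t$. In particular, $v^{r+1}\in P^r$. By Theorem 4, no finite mechanism is efficient after $r$ rounds on a finite domain containing the ladder.

For instance, let the domain consist of all profiles of distinct values from a geometric grid with $p$ points and ratio above $1/\underline\alpha$. Suppose that $p\ge n+2$, no agent is isolated, and the diameter exceeds two. Example 2 shows that more than $\lfloor(p-n)/2\rfloor$ rounds are needed, while Proposition 1 uses $1+n2^n(p+1)$. For a fixed network, the optimal number of rounds therefore has order $p$.

## 6 Discussion

### 6.1 The role of weak dominance

Theorem 1 fails under belief-free rationalizability, even with indirect mechanisms. Take the domain $\{v^1,v^2,v^3\}$ from Example 2, and any message profile $m$ with $g(m)=e_l$. Since $e_l$ is unanimously best at $v^1$ and $v^3$, the profile $m$ is rationalizable at both. Each agent's type at $v^2$ equals his type at $v^1$ or at $v^3$. Hence $m$ is rationalizable at $v^2$, where it is inefficient.

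### 6.2 Other objectives

Theorem 1 does not extend to every problem in which each piece of information has two holders. Suppose that three pairs of agents each observe a binary signal, with all eight combinations possible. Everyone's unique best outcome is the decision favored by the majority of the signals. Then $P^r=\Omega$ for every $r$. By Theorem 4, no finite mechanism implements the majority decision, although all agents want it.

Nor does Theorem 1 extend to utilitarian welfare. The following result carries part of Makihara's impossibility for that objective over to weak robustness.

**Proposition 2.** *Suppose that two unlinked agents have different externality factors. Then there is a two-profile domain on which no finite mechanism maximizes $\sum_iu_i$ at every surviving message profile.*

## 7 Concluding remarks

Under weak robustness, $\lceil n/2\rceil$ suitably placed links permit exact efficiency. What additional links can buy is shorter reasoning. Once the diameter is at most two, a fixed finite mechanism handles all valuations in a bounded number of rounds.

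Our mechanism has exponentially many nodes in $n$, and it relies on all dominated messages being removed in each round. We do not know whether a small mechanism, or one independent of the order of elimination, exists on every network without isolated agents.

## Appendix: Proofs

**Proof of Lemma 1.** (a) Messages are discrete and utility is continuous in $v$. The strict inequality therefore holds on a nonempty relatively open set, which has positive probability under every full-support belief.

(b) By induction on $r$, the sets $F_i^s(\theta_i)$ with $s\le r$ are nonempty. On each, choose a probability $\mu_s$ whose atoms form a countable dense subset and carry all the mass. Since $M_i$ is finite, there is a finite $E_0\subseteq E$ such that any message failing to be a best response somewhere in $E$ also fails somewhere in $E_0$. Let $\mu_{r+1}$ be counting measure on $E_0$.

Choose $m_i$ to maximize lexicographically the integrals of utility against $\mu_{r+1},\mu_r,\dots,\mu_0$. It is a best response throughout $E_0$, and hence throughout $E$. For small $\delta>0$ and every $s\le r$, it also maximizes the integral against
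$$\mu_{r+1}+\delta\mu_r+\dots+\delta^{r+1-s}\mu_s .$$
The sets $F_i^s(\theta_i)$ decrease in $s$, so this measure, once normalized, is a full-support belief on $F_i^s(\theta_i)$. Hence $m_i\in T_i^{r+1}(\theta_i)$.

Taking $E=\emptyset$ shows that this set is nonempty. Finally, a decreasing sequence of nonempty finite sets has nonempty intersection. ∎

**Proof of Lemma 2.** Correct answers never drop the highest candidate and never lead to a successful appeal. This proves the first claim. For the second, we use induction on $|S|$. Every leaf of $\Gamma(S)$ is $e_j$ or $\alpha_je_j$ for some $j\in S$. Let $j^*$ be the highest agent in $S$.

Suppose that the root is built by case 3. List the tasks of each subtree in their inductive order, and put the root last. A change within a subtree either has no effect or has its effect in that subtree, so the induction hypothesis applies. Once both subtrees are answered correctly, the correct answer at the root gives $e_{j^*}$ and the wrong one gives $e_j$ for some $j\in S$. The respondents are outside $S$, so they weakly prefer $e_{j^*}$.

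Now suppose that the root is a concession node for $(k,l)$. Use the following order.

1. *The appeal nodes added at this step.* If such a node is reached, $k$ gets $\alpha_kv_k$ from yes and $\alpha_kv_l$ from no. He prefers the correct answer.

2. *The tasks of $\Gamma(S\setminus\{l\})$.* The induction hypothesis applies.

3. *The root, when the correct answer is yes.* Here $j^*\ne l$. By item 2, yes gives $e_{j^*}$, which is worth $\alpha_lv_{j^*}$ to $l$. By item 1, no cannot lead to $e_l$. Every other leaf, including $\alpha_le_l$, is worth at most $\alpha_lv_{j^*}$ to $l$.

4. *The tasks of the copy of $\Gamma(S\setminus\{k\})$.* These matter only if the answer at the root is no. By item 3, we then have $v_l>v_k$. By item 1, all the added appeal nodes answer no. Outcomes therefore coincide with those of $\Gamma(S\setminus\{k\})$, and the induction hypothesis applies.

5. *The root, when the correct answer is no.* Here $j^*\ne k$. By items 1 and 4, no gives $e_{j^*}$, which is worth at least $\alpha_lv_{j^*}$ to $l$. Yes gives $e_j$ for some $j\in S\setminus\{l\}$, which is worth at most that. ∎

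**Proof of Proposition 1.** If the diameter is at most two, there are no duels. So the mechanism is finite under either hypothesis. The tree has $2^{n-1}-1$ internal nodes other than appeals, and at most $(n-1)2^{n-1}$ appeal nodes. Hence there are at most $n2^n$ tasks.

Let $U_i^r(\theta_i)$ be the set of unflagged messages in $T_i^r(\theta_i)$, and put $U^r(v)=\prod_iU_i^r(\theta_i(v))$. Call a task *settled at round $r$* if, for every $v$, every profile in $U^r(v)$ passes it at $v$. A settled task stays settled.

*Step 1: Flags survive long enough.* We claim that for $r\le H-1$:

- every $U_i^r(\theta_i)$ is nonempty;
- if $h\le H-r$, every type of the owner of $(q,h)$ has a message raising that flag which survives $r$ rounds.

This is clear for $r=0$. Assume it for some $r\le H-2$.

Given $i$, choose a node $q$ whose first clerk is not $i$. Consider a contingency in which the only flag of the other agents is $(q,1)$. Raising no flag gives $i$ positive utility. Raising $(q,2)$, if he owns it, halves that utility. Any other flag gives zero. So every best response is unflagged, and Lemma 1(b) preserves one.

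Now let $h\le H-r-1$. For the owner of $(q,h)$, consider a contingency in which the only flag of the others is $(q,h+1)$. He cannot affect the answer at $q$. Flag $(q,h)$ scales the audit allocation by $\varepsilon/(h+1)$. Flag $(q,h+2)$, if it exists, scales it by $\varepsilon/(h+2)$. Every other choice gives zero. So every best response raises $(q,h)$, and Lemma 1(b) preserves one. This proves the claim.

Consequently, for $r\le H-1$, any surviving unflagged messages of the respondents of $q$ can be completed to a profile in $T^r(v)$ whose only flag is $(q,1)$.

*Step 2: Corrections dominate.* Suppose that $r\le H-1$ and all tasks before $(q,D)$ are settled at round $r$. Let $i$ be a respondent of $q$, take $m_i\in U_i^r(\theta_i)$, and change only his response at $q$.

Consider all $v$ consistent with $\theta_i$ and, at a duel, all messages of the other respondent that are unflagged and survive $r$ rounds at $v$. Suppose that in each case the change either leaves the answer unchanged or turns a failure of $(q,D)$ into a pass. Suppose also that the latter happens at least once. We claim that $m_i$ is eliminated in round $r+1$.

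If no other agent raises a flag, the original profile lies in $U^r(v)$, and Lemma 2 shows that the change is weakly beneficial. If $q$ is audited, all its respondents are unflagged, and (1) gives the same conclusion. In all other contingencies the change has no effect. By Step 1 and (1), the gain is strict in some audit. Lemma 1(a) proves the claim.

A sole respondent knows whether his answer fails the task. So a task with one respondent is settled one round after its predecessors.

*Step 3: Duels.* Let $q$ be a duel in which $a$ bids for $k$ and $b$ bids for $l$. A bid *survives* if it is used at $q$ by a surviving unflagged message.

We first find *reference bids* $\sigma_a(\theta_a)$ and $\sigma_b(\theta_b)$ that survive $H-1$ rounds and together give the correct answer at every $v$. At round 0, take the truthful bids $v_k$ and $v_l$. Suppose that we have such bids at round $r\le H-2$.

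Fix $\theta_a$. For each $v$ consistent with it, use Step 1 to choose a contingency in which $b$ bids $\sigma_b(\theta_b(v))$ and the only flag is $(q,1)$. The best responses there are exactly the unflagged messages that give the correct answer. An unflagged message bidding $\sigma_a(\theta_a)$ is a best response at all these contingencies. By Lemma 1(b), so is some message surviving round $r+1$. Use its bid as the new $\sigma_a(\theta_a)$. After doing this for every $\theta_a$, update $\sigma_b$ in the same way against the new $\sigma_a$.

Fix the reference bids obtained at round $H-1$. They also survive all earlier rounds.

Suppose that the preceding tasks are settled at round $r$, with $r+p+1\le H-1$. We show by induction on $t=0,\dots,p$ that the following hold at round $r+t$, for every $v$.

- $(A_t)$ If $\max(v_k,v_l)$ is among the $t$ largest elements of $V$, then every surviving bid for the higher candidate gives the correct answer against the opposing reference bid.
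- $(B_t)$ If $\min(v_k,v_l)$ is among the $t$ smallest elements of $V$, then every surviving bid for the lower candidate gives the correct answer against the opposing reference bid.

Both are vacuous for $t=0$. We give the inductive step for $a$. The argument for $b$ is the same with yes and no exchanged.

For $(A_{t+1})$, let $v_k>v_l$, with $v_k$ among the $t+1$ largest values. Suppose that a bid $y$ surviving round $r+t$ gives no against $\sigma_b(\theta_b(v))$. Then $y<\sigma_a$, so replacing $y$ by $\sigma_a$ can only turn no into yes. At any $v'$ consistent with $a$'s type and with $v_l'>v_k$, statement $(A_t)$ says that $\sigma_a$ gives no against every surviving bid of $b$. So every change of answer is a correction, and one occurs at $v$. Step 2 eliminates $y$.

For $(B_{t+1})$, let $v_k<v_l$, with $v_k$ among the $t+1$ smallest values. Suppose that $y$ gives yes against $\sigma_b(\theta_b(v))$. Then $y>\sigma_a$, so replacing $y$ by $\sigma_a$ can only turn yes into no. At any consistent $v'$ with $v_l'<v_k$, statement $(B_t)$ says that $\sigma_a$ gives yes against every surviving bid of $b$. Again Step 2 eliminates $y$.

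By $(A_p)$ and $(B_p)$, each reference bid gives the correct answer against every surviving opposing bid. In one more round, Step 2 eliminates every bid that can still give a wrong answer. So a duel is settled within $p+1$ rounds of its predecessors.

All tasks are therefore settled by round $n2^n(p+1)=H-1$. By Lemma 2,
$$g(m)=e_{i^*(v)}\quad\text{for all }m\in U^{H-1}(v).\tag{2}$$

*Step 4: Flags disappear.* We show by induction on $r\le H$ that no flag of level above $H-r$ survives $r$ rounds. Assume this for some $r<H$, and put $h=H-r$.

If $h\ge2$, a message raising $(q,h)$ gives positive utility only when the sole flag of the others is $(q,h-1)$. Such a contingency exists by Step 1. Lower the flag to $(q,h-2)$, or drop it if $h=2$. In those contingencies, the scale of the audit allocation rises from $\varepsilon/h$ to $\varepsilon/(h-1)$. Utility is never negative, so the original message is dominated.

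If $h=1$, a message raising $(q,1)$ gives positive utility only when nobody else raises a flag. Such a contingency exists by Step 1, and the utility there is at most $\varepsilon v_{i^*}$. By (2), any message in $U_i^{H-1}(\theta_i)$ gives at least $\alpha_iv_{i^*}>\varepsilon v_{i^*}$ there. Again the flagged message is dominated.

Thus $T^H(v)\subseteq U^{H-1}(v)$. Equation (2) and Lemma 1(b) complete the proof. Note that when there are no duels, each type has exactly one message left after round $H$, so the mechanism terminates. ∎

**Proof of Theorem 1.** *Sufficiency.* For $n\ge3$, apply Proposition 1. For two linked agents, use the mechanism in Lemma 1 of Makihara (2026). Each agent claims or concedes. A sole claimant gets the good, and it is burned if neither claims. If both claim, $i$ gets $\alpha_i(1-\alpha_j)/(1-\alpha_i\alpha_j)$. Makihara shows that claiming is strictly dominant for the higher agent and that conceding is then the lower agent's unique best response. This mechanism is efficient after two rounds, and terminates, on every domain.

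*Necessity.* Let agent 1 be isolated. Take $\Omega=\{v,v'\}$, where the profiles differ only in coordinate 1, $i^*(v)=2$, and $\alpha_1v_2<v_1<v_2<v_1'$. Suppose that a finite mechanism is weakly robustly efficient, and take $m\in T(v')$. Then $g(m)=e_1$ and $m_{-1}\in T_{-1}(v)$.

At $v$, agent 1's unique best outcome is $e_1$. By Lemma 1(b), in every round he has a surviving message that gives $e_1$ against $m_{-1}$. By finiteness, one such message survives all rounds. This contradicts efficiency at $v$. ∎

**Proof of Theorem 2.** *Necessity.* Let agent 1 be isolated, and suppose that a terminating mechanism is weakly robustly efficient. Take a surviving message $m_1$ of type $v_1=1/2$. By termination, it is a best response to a full-support belief $\mu$ on the final set of contingencies.

Choose $v_1'\in(1/2,1)$ such that $\alpha_1v_1'<1/2$ and $v_1'$ is not an atom of any marginal of $\mu$ on the valuations. Take a surviving message $m_1'$ of type $v_1'$. Almost surely, $m_1$ gives the efficient allocation for $(1/2,v_{-1})$ and $m_1'$ gives the one for $(v_1',v_{-1})$. These differ exactly when $1/2<\max_{j\ne1}v_j<v_1'$. This event is nonempty and relatively open. On it, $m_1'$ gives utility $1/2$ and $m_1$ gives less. This is a contradiction.

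*Sufficiency.* If there is a hub, use Proposition 1 or the two-agent mechanism. So assume that every agent has both a neighbor and a non-neighbor. Then every type is a nonzero vector, and every valuation is observed by at least two agents.

For a type $\hat\theta_i$ and an integer $s\ge2$, let $v[\hat\theta_i,s]$ equal $\hat\theta_i$ on $N_i$ and $1-1/s$ elsewhere. Extend $u_i$ bilinearly to $\mathbb R^N\times\mathbb R^N$. Agent $i$ sends one of two kinds of message, and $M_i$ is their topological disjoint union.

- A *report* is a tuple $(\hat\theta_i,\xi_i,s_i,d_i)$. Here $\hat\theta_i$ is a type, $\xi_i\in(0,1)$, $s_i\ge2$ is an integer, and $d_i\in(-1,1)^N$ satisfies $u_i(d_i;v[\hat\theta_i,s_i])=0$.
- A *test* is a tuple $(j,s,\eta)$, where $j\ne i$, $s\ge1$ is an integer, and $\eta\in(0,1)$.

Let $\kappa=\underline\alpha/(2n^2)$. The allocation is as follows.

1. If everyone reports and the reported types are those of some $\hat v\in\Omega^*$, it is $e_{i^*(\hat v)}$.
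2. If everyone reports and rule 1 does not apply, it is $\kappa(\sum_{i\in O}\xi_i)\mathbf 1$. Here $O$ is the set of agents who report some valuation strictly higher than another agent reports it.
3. If there is exactly one test $(j,s,\eta)$, it is $\kappa\eta(1-\xi_j)\mathbf 1$ when $s=1$, it is $\kappa\eta(\mathbf 1+d_j)$ when $s=s_j$, and it is $\kappa\eta\mathbf 1$ otherwise.
4. If there are several tests, the good is burned.

Rules 2–4 allocate at most $\underline\alpha/2$ in total.

*Step 1: What the first round removes.* A test is never a best response to a full-support belief, since raising $\eta$ is strictly better.

Suppose that a report is a best response of type $\theta_i$ to a full-support belief $\mu$. Let $E_s$ be the event that exactly one other agent tests, with a test of the form $(i,s,\eta)$. Put
$$c_s=\int_{E_s}\eta\,d\mu>0,\qquad \bar v^s=c_s^{-1}\int_{E_s}\eta v\,d\mu .$$
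Expected utility depends on $(s_i,d_i)$ only through the term $\kappa c_{s_i}u_i(d_i;\bar v^{s_i})$. Any positive value of this term can be increased by scaling up $d_i$. So at an optimum no positive value is available.

It follows that, for every $s\ge2$, the functional $u_i(\cdot\,;\bar v^s)$ vanishes on the kernel of $u_i(\cdot\,;v[\hat\theta_i,s])$. Hence the nonzero vectors $v[\hat\theta_i,s]$ and $\bar v^s$ are proportional. The coordinates in $N_i$ give $\hat\theta_i=\lambda\theta_i$ and $v[\hat\theta_i,s]=\lambda\bar v^s$, with $\lambda>0$ independent of $s$. An unobserved coordinate gives $1-1/s\le\lambda$ for all $s$. So $\lambda\ge1$.

*Step 2: The truth survives.* Let $\tau_i(\theta_i)=(\theta_i,\frac12,2,0)$. Call any report with $\hat\theta_i=\theta_i$ *truthful*. Suppose that all the messages $\tau_j(\theta_j)$ have survived $r$ rounds.

It suffices to find a finite full-support measure on $F_i^r(\theta_i)$ under which all truthful reports do equally well. To see this, fix $v$ consistent with $\theta_i$, and consider the contingency where the others send their messages $\tau_j(\theta_j(v))$. There every truthful report gives $e_{i^*}$, which is worth at least $\underline\alpha v_{i^*}$. Every other message triggers rule 2 or 3 and gives at most half of that bound. Adding a large enough atom at this contingency, and normalizing, makes every truthful report a best response.

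For $r\ge1$, Step 1 shows that nobody tests or understates a valuation. A truthful agent is then never in $O$, so any full-support measure works.

For $r=0$, start with any full-support probability. The possible vectors of unobserved valuations are dense in a cube, so their convex hull contains its interior. For each $s\ge2$, we can therefore add finitely many atoms to $E_s$ so that $\bar v^s=v[\theta_i,s]$. Rescale the measure on $E_s$ to have mass $2^{-s}$. The payoff of a truthful report is now independent of $(s_i,d_i)$.

Let $B$ be the event that all others report and a truthful $i$ belongs to $O$. It is open, and it is nonempty because $\theta_i\ne0$. The coefficient of $\xi_i$ in the payoff is
$$\kappa\int_Bu_i(\mathbf 1;v)\,d\mu-\kappa\int_{E_1}\eta\,u_i(\mathbf 1;v)\,d\mu .$$
Both integrals are positive. Rescaling the measure on $E_1$ makes them equal, as required.

*Step 3: What the second round removes.* Take a report with $\lambda>1$. The event $i\in O$ is relatively open in $F_i^1(\theta_i)$. It is nonempty because the others' truthful reports survive. Raising $\xi_i$ is strictly beneficial on this event. It has no effect elsewhere, since no tests remain. So the report is eliminated.

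Only truthful reports survive two rounds, and they give the efficient allocation. By Step 2, some do survive, and none is removed afterwards. ∎

**Proof of Theorem 3.** Proposition 1 with $p=0$, together with the two-agent mechanism, shows that (i) implies (ii) and (iii). Example 2, which rests on Theorem 4, shows that (iii) implies (i).

Suppose that (ii) holds and (i) fails. Take $k$ and $l$ such that nobody observes both. Choose an infinite sequence $0<w_1<w_2<\dots<1$, and fix all other valuations below $w_1$. For each odd $s$, choose surviving messages for the agents in $N_k$ when $v_k=w_s$. Their types do not depend on $v_l$. By finiteness, the same messages are chosen for two odd indices $s<s'$.

Set $v_l=w_{s+1}$, and choose surviving messages for the remaining agents, whose types do not depend on $v_k$. The resulting profile must give $e_l$ when $v_k=w_s$ and $e_k$ when $v_k=w_{s'}$. This is a contradiction. ∎

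**Proof of Theorem 4.** Call a tuple of maps $\rho_i:M_i\to M_i$ *preserving* if $g(\rho(m))=g(m)$ whenever $g(m)\in\{x,y\}$. Choose a preserving $\rho$ that minimizes $\sum_i|\rho_i(M_i)|$. Replacing it by a power, we may assume that it is idempotent. Let $C_i=\rho_i(M_i)$ and $C=\prod_iC_i$. Both $x$ and $y$ are attained on $C$. Minimality gives the following property.

> $(*)$ Let $c_i,c_i'\in C_i$. Suppose that $g(c_i',c_{-i})=g(c_i,c_{-i})$ for every $c_{-i}\in C_{-i}$ with $g(c_i,c_{-i})\in\{x,y\}$. Then $c_i'=c_i$.

Indeed, otherwise following $\rho$ by the replacement of $c_i$ with $c_i'$ would give a preserving tuple with a smaller image.

Define maps $\phi^r_{i,\theta_i}:M_i\to T_i^r(\theta_i)$ as follows. Let $\phi^0_{i,\theta_i}$ be the identity. By Lemma 1(b), choose $\phi^{r+1}_{i,\theta_i}(m_i)$ to be a best response at every point of $F_i^r(\theta_i)$ where $\phi^r_{i,\theta_i}(m_i)$ is one. Write $\phi^r_\omega$ for the tuple of maps belonging to the types at $\omega$.

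Let $\omega\in\Omega_x$ and $g(m)=x$. Move from $\phi^r_\omega(m)$ to $\phi^{r+1}_\omega(m)$ one agent at a time, in any order. Every intermediate profile lies in $T^r(\omega)$. If the current outcome is $x$, the moving agent has his unique best outcome. His message is then a best response, so its replacement also gives $x$. By induction, all these profiles give $x$, for every $r$. The same holds with $y$ in place of $x$.

We claim that
$$\rho(\phi^r_\omega(c))=c\qquad\text{for all }\omega\in P^r\text{ and }c\in C.\tag{3}$$
For $r=0$ this is idempotence. Assume (3) for $r$. Fix $\omega\in P^{r+1}$, an agent $i$ and $c_i\in C_i$. Put $\theta_i=\theta_i(\omega)$ and $c_i'=\rho_i(\phi^{r+1}_{i,\theta_i}(c_i))$.

Take $c_{-i}\in C_{-i}$ with $g(c_i,c_{-i})=x$. By the definition of $P^{r+1}$, some $\omega'\in P^r\cap\Omega_x$ has $\theta_i(\omega')=\theta_i$. Moving agent $i$ first at $\omega'$ gives
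$$g\big(\phi^{r+1}_{i,\theta_i}(c_i),\,(\phi^r_{\omega'}(c))_{-i}\big)=x .$$
Apply $\rho$ and use (3) at $\omega'$. This gives $g(c_i',c_{-i})=x$. The same argument applies when $g(c_i,c_{-i})=y$. By $(*)$, $c_i'=c_i$, which proves (3).

Finally, let $\omega\in P^r$ and choose $c\in C$ with $g(c)=y$. The profile $\phi^r_\omega(c)$ lies in $T^r(\omega)$. If it gave $x$, then applying $\rho$ and using (3) would give $g(c)=x$, which is false. So $g(T^r(\omega))\ne\{x\}$. By symmetry, $g(T^r(\omega))\ne\{y\}$. ∎

**Proof of Proposition 2.** Total utility is $\sum_j\gamma_jv_jx_j$, where $\gamma_j=1+\sum_{i\ne j}\alpha_i$. Let $k$ and $l$ be unlinked with $\alpha_k<\alpha_l$, so that $\gamma_k>\gamma_l$. Choose profiles $v$ and $v'$ that differ only in coordinate $l$, with
$$v_k<v_l<v_k\gamma_k/\gamma_l<v_l'\le1$$
and all other valuations sufficiently small. Welfare is uniquely maximized by $e_k$ at $v$ and by $e_l$ at $v'$. At $v$, every agent in $N_l$ has $e_l$ as his unique best outcome.

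Suppose that a finite mechanism maximizes welfare on $\{v,v'\}$, and take $m\in T(v')$. Then $g(m)=e_l$. Agents outside $N_l$ have the same types at both profiles, so their messages survive at $v$. In each round at $v$, use Lemma 1(b) to replace the messages of the agents in $N_l$, one at a time, by surviving best responses. The outcome remains $e_l$. Elimination stops after finitely many rounds, so some profile in $T(v)$ gives $e_l$. This is a contradiction. ∎
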